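\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cav}{\mathscr C}
\newcommand{\sys}{\mathscr S}
\newcommand{\body}{\mathscr B}
\newcommand{\En}{\mathcal E}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\bm}{\boldsymbol m}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bI}{\boldsymbol I}
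\newcommand{\bK}{\boldsymbol K}
\newcommand{\bM}{\boldsymbol M}
\newcommand{\bQ}{\boldsymbol Q}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\oi}{\boldsymbol\omega_\infty}
\newcommand{\doi}{\dot{\boldsymbol\omega}_\infty}
\newcommand{\bob}{\bar{\boldsymbol\omega}}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\zero}{\boldsymbol 0}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of Zhukovskii's Theorem on the Inertial Motions of a Rigid Body with a Liquid-Filled Cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a free rigid body with a cavity full of a Navier--Stokes liquid, and give a short proof that every weak solution converges to a permanent rotation. The data and the moments of inertia are arbitrary, the relative velocity of the liquid tends to zero in $W^{1,2}$, and the rate is exponential. The proof consists of two energy estimates, both carried out on the weak solution itself. It needs no strong solutions, no uniqueness theorem, no limit sets and no linearization.
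\end{abstract}

\section{Introduction}

Let $\sys$ be the system formed by a rigid body $\body$ and a viscous liquid that fills a cavity $\cav$ in its interior. If $\sys$ is free of external forces, its angular momentum $\bK_G$ about the center of mass $G$ is constant. Were the liquid frozen, the angular velocity $\bo$ would solve Euler's equations
\begin{equation}\label{euler}
\bI\dot{\bo}=(\bI\bo)\times\bo ,
\end{equation}
where $\bI$ is the inertia tensor of $\sys$. As a rule, the solutions of \eqref{euler} are periodic and have no limit. In 1885 Zhukovskii \cite{Zh} predicted that, with the liquid present, every motion ends in a \emph{permanent rotation}, in which $\sys$ turns rigidly and uniformly about a central axis of inertia. He reasoned that friction must bring the liquid to relative rest. The field $\dot{\bo}\times\bx$ must then be a gradient, so its curl $2\dot{\bo}$ must vanish.

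Galdi, Mazzone and Zunino \cite{GMZ} formulated this statement as a theorem on weak solutions of Leray--Hopf type; see also Disser \cite{Di}. They show that a weak solution is eventually strong, by means of a local existence theorem and weak--strong uniqueness. They then use continuous dependence on the data to prove that its limit set is invariant, and hence consists of permanent rotations. When two central moments of inertia coincide, the permanent rotations with given $|\bK_G|$ include a whole circle, and convergence to a single one needs a further argument. Indeed, the journal version \cite{DGMZ} leaves out the case of moments $\lambda_1<\lambda_2=\lambda_3$. Galdi \cite{Ga} settled that case and obtained an exponential rate, by combining \cite{DGMZ} with a study of the spectrum of the linearized operator and a form of the generalized linearization principle of \cite{PSZ}. Mazzone, Pr\"uss and Simonett \cite{MPS} developed this approach in the setting of maximal $L^p$--$L^q$ regularity. These two papers reach stronger norms than we consider here, and both rely on \cite{DGMZ} for the eventual regularity of weak solutions.

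The aim of this note is a direct proof of the main theorem of \cite{GMZ}, in full and with an exponential rate in all cases (Theorem \ref{main}). What is new is the proof, which has two steps. Let $\bv$ be the relative velocity of the liquid.

In the first step (Proposition \ref{P1}) we make Zhukovskii's argument quantitative. Taking the curl amounts to testing the equations with three fixed fields. This shows that the viscous dissipation also controls the time integral of the square of the right-hand side of \eqref{euler}. An algebraic inequality in $\R^3$ then forces both quantities to decay exponentially in the mean, and the angular velocity converges because its derivative is integrable. The scheme of adding a cross term to the energy and applying a \L ojasiewicz inequality \cite{Lo} is borrowed from the work of Haraux and Jendoubi \cite{HJ} on damped gradient systems.

In the second step (Proposition \ref{P2}) we pass from decay in the mean to decay of $\|\nabla\bv(t)\|_2$. The usual route, due to Leray \cite{Le}, compares $\bv$ with a strong solution. We instead subtract from the energy inequality the exact energy balance of finitely many modes, suitably weighted. The difference is a closed estimate for a truncation of $\|\nabla\bv\|_2^2$, uniform in the truncation. The subtraction imitates the classical proof of weak--strong uniqueness \cite{Se}. The balance of the low modes of a weak solution is used, for instance, in \cite{CFS}, and energies with a truncated multiplier are familiar from \cite{CKSTT}. Maremonti and Palma \cite{MP} avoid the uniqueness theorem in a different way, which applies to limits of suitable approximating sequences.

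Sections 2--4 set up the problem, and Sections 5 and 6 contain the two steps. The only external results used are the textbook facts listed in Section 2.

\section{Notation and Auxiliary Results}

The cavity $\cav\subset\R^3$ is a bounded domain of class $C^2$. We write $(\cdot,\cdot)$ for the scalar product of $L^2(\cav)$, and $\|\cdot\|_q$, $\|\cdot\|_{k,2}$ for the norms of $L^q(\cav)$, $W^{k,2}(\cav)$. The closures in $L^2(\cav)$ and in $W^{1,2}(\cav)$ of the smooth, compactly supported solenoidal fields are denoted by $H$ and $V$. Thus $V=H\cap W_0^{1,2}(\cav)$ is dense and compactly embedded in $H$, and for $\bu,\bv,\bw\in V$
\begin{equation}\label{std}
\|\bu\|_2+\|\bu\|_4\le c\,\|\nabla\bu\|_2,\qquad
(\bv\cdot\nabla\bu,\bw)=-(\bv\cdot\nabla\bw,\bu);
\end{equation}
see \cite{Gb}. The letters $c,c_0,c_1$ stand for positive constants, and $c$ may change from line to line. They may depend on $\sys$ and on the solution at hand, but not on time or on the parameter $N$ of Section 6.

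The first lemma is the spectral theorem for compact self-adjoint operators, in variational form.

\begin{lemma}\label{Lspec}
Let $\langle\cdot,\cdot\rangle$ be a scalar product on $H$ equivalent to $(\cdot,\cdot)$. There are a basis $\{\bphi_k\}\subset V$ of $H$, orthonormal for $\langle\cdot,\cdot\rangle$, and numbers $0<\sigma_k\to\infty$ such that $(\nabla\bphi_k,\nabla\bpsi)=\sigma_k\langle\bphi_k,\bpsi\rangle$ for all $\bpsi\in V$. A field $\bu=\sum u_k\bphi_k\in H$ lies in $V$ if and only if $\sum\sigma_ku_k^2<\infty$, and this sum then equals $\|\nabla\bu\|_2^2$.
\end{lemma}

The second is the regularity theorem for the steady Stokes problem \cite[Theorem IV.6.1]{Gb}, followed by the embedding $W^{2,2}\subset L^\infty$.

\begin{lemma}\label{Lstokes}
If $\bu\in V$ and $|(\nabla\bu,\nabla\bpsi)|\le L\|\bpsi\|_2$ for all $\bpsi\in V$, then $\|\bu\|_\infty\le c\,\|\bu\|_{2,2}\le c\,L$.
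\end{lemma}

\section{Formulation of the Problem}

We work in a frame attached to $\body$, with origin $G$ and with axes $\be_1,\be_2,\be_3$ along eigenvectors of $\bI$. The corresponding eigenvalues are $\lambda_1,\lambda_2,\lambda_3$. Dividing all masses by the density of the liquid, we may take that density to be $1$. Then
\[
\bxi\cdot\bI\bxi=\bxi\cdot\bI_{\body}\bxi+\|\bxi\times\bx\|_2^2,\qquad \bxi\in\R^3,
\]
where $\bI_{\body}$, the inertia tensor of $\body$ about $G$, is positive definite. As in \cite{GMZ}, the unknowns are $\bv$ and the vector $\oi$ such that $\bI\oi$ is the total angular momentum. The angular velocity $\bo$ of $\body$ is recovered from
\begin{equation}\label{defa}
\bo=\oi+\ba,\qquad \ba:=-\bI^{-1}\bm(\bv),\qquad \bm(\bv):=\int_{\cav}\bx\times\bv .
\end{equation}
With $\nu>0$ the kinematic viscosity, the equations of motion are
\begin{gather}
\partial_t\bv+\bv\cdot\nabla\bv+\dot{\bo}\times\bx+2\bo\times\bv=\nu\Delta\bv-\nabla p,\quad
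\Div\bv=0,\quad \bv|_{\partial\cav}=\zero,\label{NS}\\
\bI\doi=(\bI\oi)\times\bo .\label{AM}
\end{gather}
Let $\bQ(t)$ be the rotation that takes components in the body frame to components in an inertial frame, so that $\dot{\bQ}\bxi=\bQ(\bo\times\bxi)$. Equation \eqref{AM} says that
\begin{equation}\label{KG}
\bK_G=\bQ(t)\,\bI\oi(t)\ \text{ is constant; in particular, so is }\ K:=|\bI\oi(t)| .
\end{equation}
The kinetic energy of $\sys$ is
\[
\En:=\tfrac12\langle\bv,\bv\rangle+\tfrac12\,\oi\cdot\bI\oi,\qquad
\langle\bu,\bw\rangle:=(\bu,\bw)-\bm(\bu)\cdot\bI^{-1}\bm(\bw).
\]
The next lemma, due to Kopachevsky and Krein \cite{KK}, shows that $\langle\cdot,\cdot\rangle$ is a scalar product equivalent to $(\cdot,\cdot)$.

\begin{lemma}\label{Lequiv}
For all $\bu\in L^2(\cav)$ we have $c\,\|\bu\|_2^2\le\langle\bu,\bu\rangle\le\|\bu\|_2^2$.
\end{lemma}

\begin{proof}
The upper bound is clear. Let $\bxi=\bI^{-1}\bm(\bu)$. Since $(\bu,\bxi\times\bx)=\bxi\cdot\bI\bxi$, we have
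$\langle\bu,\bu\rangle=\|\bu-\bxi\times\bx\|_2^2+\bxi\cdot\bI_{\body}\bxi$.
Hence $\langle\bu,\bu\rangle$ controls both $\|\bu-\bxi\times\bx\|_2^2$ and $|\bxi|^2$, and therefore $\|\bu\|_2^2$.
\end{proof}

\section{Weak Solutions and their Elementary Properties}

The following is the definition of \cite{GMZ}, written in terms of $\langle\cdot,\cdot\rangle$.

\begin{definition}\label{weak}
A \emph{weak solution} of \eqref{defa}--\eqref{AM} is a pair $(\bv,\oi)$ such that:
\begin{itemize}
\item[(i)] $\bv\in L^\infty(0,\infty;H)\cap L^2(0,\infty;V)$, and $\bv:[0,\infty)\to H$ is weakly continuous;
\item[(ii)] $\oi\in C([0,\infty))\cap C^1((0,\infty))$ satisfies \eqref{AM};
\item[(iii)] for every $\bpsi\in V$, the identity
\begin{equation}\label{WF}
\frac{d}{dt}\big[\langle\bv,\bpsi\rangle+\oi\cdot\bm(\bpsi)\big]
=-\nu(\nabla\bv,\nabla\bpsi)-(\bv\cdot\nabla\bv+2\bo\times\bv,\bpsi)
\end{equation}
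holds in integrated form on every interval $[0,t]$;
\item[(iv)] for $s=0$ and for almost all $s>0$,
\begin{equation}\label{SEI}
\En(t)+\nu\int_s^t\|\nabla\bv\|_2^2\le\En(s)\qquad\text{for all }t\ge s .
\end{equation}
\end{itemize}
\end{definition}

Weak solutions exist for all data in $H\times\R^3$ \cite{Ma,ST}. From now on we fix one. We denote by $S$ the set of $s>0$ for which \eqref{SEI} holds and $\bv(s)\in V$; it has full measure in $(0,\infty)$. By \eqref{SEI} with $s=0$ and Lemma \ref{Lequiv}, the quantities $\|\bv\|_2$, $|\oi|$ and $|\bo|$ are bounded on $[0,\infty)$.

We measure the distance from a permanent rotation by
\[
D:=\|\nabla\bv\|_2^2+|\bff|^2,\qquad \bff:=\bI^{-1}\big[(\bI\oi)\times\oi\big],
\]
and we set $R(t):=\int_t^\infty D$. Since $\doi=\bff+\bI^{-1}[(\bI\oi)\times\ba]$ and $|\ba|\le c\|\bv\|_2$, for almost all $t$ we have
\begin{equation}\label{wdot}
|\doi-\bff|\le c\,\|\nabla\bv\|_2,\qquad |\doi|+|\dot{\bff}|\le c\,D^{1/2}.
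\end{equation}

It will also be useful to regard the liquid as driven by the force
\[
\bg:=-\doi\times\bx-2\bo\times\bv,\qquad \|\bg\|_2^2\le c\,D .
\]
In this notation \eqref{WF} reads
\begin{equation}\label{WFg}
\frac{d}{dt}\langle\bv,\bpsi\rangle+\nu(\nabla\bv,\nabla\bpsi)+(\bv\cdot\nabla\bv,\bpsi)=(\bg,\bpsi).
\end{equation}
By \eqref{AM} we have $(\oi+\ba)\cdot\bI\doi=0$, so that $(\bg,\bv)=\ba\cdot\bI\doi=-\frac12\frac{d}{dt}(\oi\cdot\bI\oi)$. Thus \eqref{SEI} becomes
\begin{equation}\label{SEIg}
\tfrac12\langle\bv,\bv\rangle\Big|_s^t+\nu\int_s^t\|\nabla\bv\|_2^2\le\int_s^t(\bg,\bv),\qquad s\in S,\ t\ge s .
\end{equation}

\section{Large-Time Behavior. Decay in the Mean}

The energies of the permanent rotations with angular momentum of length $K$ form the finite set
\[
\Sigma:=\big\{K^2/(2\lambda_j):\ j=1,2,3\big\}.
\]
We begin with an inequality of \L ojasiewicz type, valid whatever the multiplicities of the $\lambda_j$.

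\begin{lemma}\label{Lloj}
If $\bxi\in\R^3$ and $|\bI\bxi|=K$, then $\dist\big(\frac12\bxi\cdot\bI\bxi,\Sigma\big)\le c\,|(\bI\bxi)\times\bxi|^2$, where $c$ depends only on $\bI$ and $K$.
\end{lemma}

\begin{proof}
If $K=0$ or all the $\lambda_j$ are equal, the left-hand side vanishes. Otherwise, put $\bM=\bI\bxi$ and $d_{ik}=\lambda_i^{-1}-\lambda_k^{-1}$, and let $d$ be the least nonzero $|d_{ik}|$. Choose $j$ with $M_j^2\ge K^2/3$. Then
\[
|\bM\times\bxi|^2=\sum_{i<k}d_{ik}^2M_i^2M_k^2
\ge M_j^2\sum_i d_{ij}^2M_i^2
\ge\frac{K^2d}{3}\Big|\sum_i d_{ij}M_i^2\Big| ,
\]
and the last sum equals $\bxi\cdot\bI\bxi-K^2/\lambda_j$.
\end{proof}

\begin{proposition}\label{P1}
There is $\gamma>0$ such that $R(t)\le c\,e^{-2\gamma t}$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Fix $\chi\in C_0^\infty(\cav)$ with $\int_\cav\chi=1$, and let $\bpsi_i=\frac12\curl(\chi\be_i)\in V$. Since $\curl(\bxi\times\bx)=2\bxi$, an integration by parts gives
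\[
\bxi\cdot\bm(\bpsi_i)=(\bxi\times\bx,\bpsi_i)=\bxi\cdot\be_i,\qquad\bxi\in\R^3 .
\]
Let $\bb(t)$ be the vector with components $\langle\bv(t),\bpsi_i\rangle$. It is bounded and locally absolutely continuous, and $|\bb|\le c\|\nabla\bv\|_2$. The fields $\bpsi_i$ are smooth and $\|\bv\|_2$, $|\bo|$ are bounded, so \eqref{WF} yields $|\dot{\bb}+\doi|\le c\|\nabla\bv\|_2$. By \eqref{wdot}, also $|\dot{\bb}+\bff|\le c\|\nabla\bv\|_2$, and
\[
\frac{d}{dt}(\bb\cdot\bff)=-|\bff|^2+(\dot{\bb}+\bff)\cdot\bff+\bb\cdot\dot{\bff}
\le-|\bff|^2+c\,\|\nabla\bv\|_2D^{1/2}
\le-\tfrac12D+c\,\|\nabla\bv\|_2^2 .
\]
Integrating and using \eqref{SEI}, we obtain
\begin{equation}\label{cross}
\int_s^tD\le c\,\big[\En(s)-\En(t)\big]-2\,\bb\cdot\bff\,\Big|_s^t,\qquad s\in S\cup\{0\},\ t\ge s .
\end{equation}
The right-hand side is bounded, so $R(0)<\infty$. Hence $D(t_n)\to0$ along some sequence $t_n\to\infty$ in $S$. Moreover, $\En$ is non-increasing on $S$, so it has a limit $\En_\infty$ as $s\to\infty$ in $S$. We take $t=t_n\to\infty$ in \eqref{cross} and use $|\bb\cdot\bff|\le cD$, to get
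\begin{equation}\label{RD}
R(s)\le c\,\big[\En(s)-\En_\infty\big]+c\,D(s),\qquad s\in S .
\end{equation}

On the other hand, \eqref{KG} and Lemma \ref{Lloj} give
\[
\dist(\En(s),\Sigma)\le\tfrac12\|\bv(s)\|_2^2+c\,|\bff(s)|^2\le c\,D(s),\qquad s\in S .
\]
Taking $s=t_n$ shows that $\En_\infty\in\Sigma$. As $\Sigma$ is finite, $\En_\infty$ is the point of $\Sigma$ nearest to $\En(s)$ for all large $s\in S$. For such $s$ we thus have $\En(s)-\En_\infty\le cD(s)$. Now \eqref{RD} gives $R\le cD=-cR'$ almost everywhere on a half-line, and the claim follows.
\end{proof}

\section{Decay of the Dirichlet Norm and Main Result}

The next proposition converts decay in the mean into decay at every large time.

\begin{proposition}\label{P2}
There is $t_0\ge1$ such that $\bv(t)\in V$ and $\|\nabla\bv(t)\|_2^2\le c\,R(t-1)$ for all $t\ge t_0$.
\end{proposition}

\begin{proof}
Expand $\bv=\sum v_k\bphi_k$ in the basis that Lemma \ref{Lspec} associates with $\langle\cdot,\cdot\rangle$. By \eqref{WFg}, each $v_k=\langle\bv,\bphi_k\rangle$ is locally absolutely continuous. For $N>0$ we split $\bv=\bu+N^{-1}\bz$, where
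\[
\bu:=\sum_{\sigma_k<N}\Big(1-\frac{\sigma_k}{N}\Big)v_k\bphi_k,\qquad
\bz:=\sum_k\min(\sigma_k,N)\,v_k\bphi_k .
\]
The first sum is finite, so $\|\nabla\bu\|_2$ is continuous in time. Define
\[
y:=\langle\bv,\bz\rangle=\sum_k\min(\sigma_k,N)\,v_k^2,\qquad
Z:=(\nabla\bv,\nabla\bz)=\sum_k\sigma_k\min(\sigma_k,N)\,v_k^2 ,
\]
the first for all $t$, the second whenever $\bv(t)\in V$. Comparing coefficients, we find
\[
\|\nabla\bu\|_2^2\le y\le\|\nabla\bv\|_2^2,\qquad
\langle\bz,\bz\rangle\le Z,\qquad \|\nabla\bz\|_2^2\le NZ,\qquad
\sum_{\sigma_k<N}\sigma_k^2v_k^2\le Z .
\]
By the last of these, $|(\nabla\bu,\nabla\bpsi)|\le Z^{1/2}\langle\bpsi,\bpsi\rangle^{1/2}\le Z^{1/2}\|\bpsi\|_2$ for all $\bpsi\in V$. Lemmas \ref{Lstokes} and \ref{Lequiv} and \eqref{std} therefore give
\begin{equation}\label{Z}
\|\bu\|_\infty^2+\|\bz\|_2^2+N^{-1}\|\bz\|_4^2\le c\,Z .
\end{equation}

Take $\bpsi=\bphi_k$ in \eqref{WFg}, multiply by $(1-\sigma_k/N)v_k$, and sum over the $k$ with $\sigma_k<N$. This yields the identity
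\[
\tfrac12\langle\bv,\bu\rangle\Big|_s^t+\nu\int_s^t(\nabla\bv,\nabla\bu)+\int_s^t(\bv\cdot\nabla\bv,\bu)=\int_s^t(\bg,\bu).
\]
We subtract it from \eqref{SEIg} and multiply by $N$. By \eqref{std},
\[
N(\bv\cdot\nabla\bv,\bu)=-N(\bv\cdot\nabla\bu,\bv-\bu)=-(\bv\cdot\nabla\bu,\bz),
\]
and so we obtain
\begin{equation}\label{ineqy}
\tfrac12\,y\,\Big|_s^t+\nu\int_s^tZ\le\int_s^t\big[(\bg,\bz)-(\bv\cdot\nabla\bu,\bz)\big],\qquad s\in S,\ t\ge s .
\end{equation}
From $\bv=\bu+N^{-1}\bz$, H\"older's inequality and \eqref{Z} it follows that
\begin{align*}
|(\bv\cdot\nabla\bu,\bz)|&\le\|\nabla\bu\|_2\big(\|\bu\|_\infty\|\bz\|_2+N^{-1}\|\bz\|_4^2\big)\le c_0\|\nabla\bu\|_2\,Z,\\
|(\bg,\bz)|&\le c\,D^{1/2}Z^{1/2}\le\tfrac{\nu}{2}Z+\tfrac{c_1}{2}D .
\end{align*}
Put $\delta:=\nu/(2c_0)$ and $\eta(s):=D(s)+c_1R(s)$; neither depends on $N$. Since $y(s)\le D(s)$, inequality \eqref{ineqy} gives
\begin{equation}\label{boot}
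\|\nabla\bu(t)\|_2^2\le y(t)\le\eta(s)+2c_0\int_s^t\big(\|\nabla\bu\|_2-\delta\big)Z,\qquad s\in S,\ t\ge s .
\end{equation}

Suppose that $s\in S$ and $\eta(s)<\delta^2$. Then $\|\nabla\bu(s)\|_2<\delta$. If $\|\nabla\bu\|_2$ reached the value $\delta$ at a first time $t>s$, then \eqref{boot} would give $\delta^2\le\eta(s)$, which is false. Hence the integral in \eqref{boot} is never positive, and $y(t)\le\eta(s)$ for all $t\ge s$. Letting $N\to\infty$, we conclude by monotone convergence that $\bv(t)\in V$ and $\|\nabla\bv(t)\|_2^2\le\eta(s)$ for all $t\ge s$.

Finally, given $t\ge1$, choose $s\in S\cap(t-1,t)$ with $D(s)\le\int_{t-1}^tD$. Then $\eta(s)\le(1+c_1)R(t-1)$. By Proposition \ref{P1}, this is less than $\delta^2$ for all large $t$.
\end{proof}

We can now prove Zhukovskii's theorem.

\begin{theorem}\label{main}
Let the cavity $\cav$ be of class $C^2$, and let $(\bv,\oi)$ be any weak solution in the sense of Definition \ref{weak}. There are $\bob\in\R^3$ and $c,\gamma,t_0>0$ such that
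\begin{align}
\|\bv(t)\|_2+|\oi(t)-\bob|&\le c\,e^{-\gamma t}\qquad\text{for all }t\ge0,\label{T1}\\
\|\bv(t)\|_{1,2}&\le c\,e^{-\gamma t}\qquad\text{for all }t\ge t_0 .\label{T2}
\end{align}
Moreover, $\bI\bob=\lambda\bob$ for an eigenvalue $\lambda$ of $\bI$, and
\begin{equation}\label{T3}
\big|\bQ(t)\bob-\lambda^{-1}\bK_G\big|\le c\,e^{-\gamma t}\qquad\text{for all }t\ge0 .
\end{equation}
Thus $\sys$ tends to a permanent rotation about a central axis of inertia, this axis aligns with $\bK_G$, and the limiting angular velocity in the inertial frame is $\bK_G/\lambda$.
\end{theorem}

\begin{proof}
Propositions \ref{P1} and \ref{P2} give \eqref{T2}. Since $\|\bv\|_2$ is bounded on $[0,t_0]$, they also give the estimate for $\bv$ in \eqref{T1}. By \eqref{wdot} and the Cauchy--Schwarz inequality,
\[
\int_t^\infty|\doi|\le c\sum_{n=0}^\infty\int_{t+n}^{t+n+1}D^{1/2}\le c\sum_{n=0}^\infty R(t+n)^{1/2}\le c\,e^{-\gamma t}.
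\]
Hence $\oi$ has a limit $\bob$, and \eqref{T1} holds. Consequently $\bff(t)$ tends to $\bI^{-1}[(\bI\bob)\times\bob]$. This vector must vanish, because $\bff\in L^2(0,\infty)$. Therefore $\bI\bob=\lambda\bob$ for an eigenvalue $\lambda$ (any one will do if $\bob=\zero$). Lastly, \eqref{KG} gives $\lambda\bQ\bob-\bK_G=\bQ\,\bI(\bob-\oi)$, which proves \eqref{T3}.
\end{proof}

\begin{remark}
Theorem \ref{main} contains the main theorem of \cite[Section 7]{GMZ}, where the exponential rate is asserted only for $\lambda_1=\lambda_2=\lambda_3$. The relation written there as $\bob=\bK_G/\lambda$ compares a vector fixed in the body with one fixed in space; \eqref{T3} states it with the change of frame made explicit.
\end{remark}

\begin{remark}
The smoothness of $\cav$ enters only through the bound $\|\bu\|_\infty\le cL$ of Lemma \ref{Lstokes}. Brown and Shen \cite{BS} proved that, in a bounded Lipschitz domain of $\R^3$ with connected boundary, the domain of the Stokes operator embeds in $W_0^{1,q}$ for some $q>3$. This implies the same bound, so Theorem \ref{main} holds for such cavities as well.

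For an arbitrary bounded cavity, with $H$ and $V$ defined as closures, everything except \eqref{T2} remains true. Indeed, Section 5 does not use Lemma \ref{Lstokes}, and \eqref{SEIg}, with $s$ chosen as at the end of the proof of Proposition \ref{P2}, gives $\|\bv(t)\|_2^2\le cR(t-1)$ for $t\ge1$.
\end{remark}

\end{document}
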